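\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{corollaryb*}{Corollary B}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Every flat Klein bottle is an immersed polyhedron with nine vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that every flat Klein bottle has a piecewise linear isometric immersion into Euclidean 3-space with nine vertices, and that one triangulation serves for all of them. By a theorem of Cervone, nine is the least possible number. The smallest flat immersed Klein bottle known before had 108 vertices.
\end{abstract}

A polyhedral surface in $\R^3$ is called \emph{flat} when the face angles around each vertex add up to $2\pi$, and \emph{immersed} when each vertex has an embedded star. Paul \cite{paul} recently built a flat immersed Klein bottle with $108$ vertices and $168$ faces. He pointed out that two questions which have been answered for flat tori were untouched for Klein bottles: how few vertices are needed, and which flat metrics can be reached by one construction? We answer both.

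\begin{theorema*}
Let $T$ be the triangulation of the Klein bottle with $9$ vertices and $18$ faces defined in Section \ref{sec:sheets}. Every flat Klein bottle is isometric, in the induced length structure, to a flat immersed polyhedral surface in $\R^3$ with combinatorial structure $T$.
\end{theorema*}

Cervone \cite{cervone} proved that eight vertices are too few to immerse a Klein bottle, even if no condition is placed on the angles. So the vertex count in Theorem A is sharp for each individual metric.

\begin{corollaryb*}
For every flat Klein bottle $K$, the least number of vertices of a piecewise linear isometric immersion of $K$ into $\R^3$ is exactly nine.
\end{corollaryb*}

Our surfaces are thin. Each is a small perturbation of a Klein bottle folded onto a rectangle in four layers. The vertices are explicit functions of a few parameters, but the values of the parameters come from the implicit function theorem and are not given in closed form. All calculations in the proof can be done by hand.

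The construction has three stages.
\begin{enumerate}
\item In Section \ref{sec:sheets} we assemble $T$ from four triangulated squares, which we call ``sheets'', and place its vertices in $\R^3$.
\item In Section \ref{sec:flat} we solve the flatness equations near the folded bottle. We find that flatness pushes three of the vertices outward, away from three edges.
\item In Section \ref{sec:immersed} we show that any sufficiently small outward push of these three vertices makes the surface immersed.
\end{enumerate}
Section \ref{sec:global} combines these steps and adjusts the intrinsic shape of the bottle. Definitions and earlier work come first, in Sections \ref{sec:prelim} and \ref{sec:background}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polyhedral Surfaces}

We follow the conventions of \cite{paul}. A \emph{polyhedral surface} is a cell decomposition of a surface, called its \emph{combinatorial structure}, together with a map from the vertices to $\R^3$ that realizes each face as a strictly convex planar polygon. It is \emph{immersed} if any two faces with a common vertex have images that intersect only in the image of a common vertex or a common edge. Equivalently, the associated piecewise linear map is locally injective. Invertible affine maps of $\R^3$ preserve this property.

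The faces of our surfaces are triangles, and we use the same letter for a vertex and its image. Two triangles \emph{meet properly} if their images intersect exactly in the convex hull of their common vertices. We test this as follows.

\begin{lemma}\label{lem:separate}
Let $f$ be an affine function on $\R^3$ with $f\geq0$ on a triangle $F$ and $f\leq 0$ on a triangle $F'$. If the vertices of $F$ and $F'$ at which $f$ vanishes are, taken together, affinely independent, then $F$ and $F'$ meet properly.
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be the sets of vertices of $F$ and $F'$ at which $f$ vanishes. Then $Z\cap Z'$ is the set of common vertices, and $F\cap F'=\operatorname{conv}Z\cap\operatorname{conv}Z'$. By affine independence this equals $\operatorname{conv}(Z\cap Z')$.
\end{proof}

\subsection{Metric Geometry}

Gluing the Euclidean faces of a polyhedral surface along their edges gives its \emph{induced length structure}. This is locally Euclidean exactly when the surface is flat. For an immersed surface, the piecewise linear map to $\R^3$ is a locally injective path isometry, which is what we mean by a \emph{piecewise linear isometric immersion}.

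For $\ell,h>0$, let $K(\ell,h)$ be the quotient of the Euclidean plane by the group generated by
$$(x,y)\mapsto(x+\ell,y)\qquad\text{and}\qquad(x,y)\mapsto(-x,y+h).$$
Every flat Klein bottle is isometric to some $K(\ell,h)$; see \cite[Section 2.5]{wolf}. Its area is $\ell h$, and its shortest orientation-reversing closed curve has length $h$. The \emph{modulus}
$$h/\ell=h^2/\text{area}$$
is therefore an intrinsic invariant, and it determines the bottle up to scale.

Among flat metrics built on a fixed triangulation, the modulus depends continuously on the edge lengths. Indeed, two such metrics with nearly equal edge lengths are bi-Lipschitz equivalent with constant near $1$, so they have nearly the same $h$ and nearly the same area.

\section{Background}\label{sec:background}

The results of Burago and Zalgaller \cite{bz} imply that flat Klein bottles have piecewise linear isometric immersions, with a very large number of vertices. The concrete flat Klein bottles of Paul \cite{paul2021} and of Hisakawa, Kaji and Kawai \cite{hkk} fail to be immersed at finitely many points. The $108$-vertex surface of \cite{paul} was the first explicit immersed one, and we know of no smaller example before the present paper.

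Without the flatness condition, the vertex problem was solved by Cervone. He exhibited immersed Klein bottles with nine vertices and proved the following lower bound, which we use only for Corollary B.

\begin{theorem}[Cervone \cite{cervone}]\label{thm:cervone}
No simplicial triangulation of the Klein bottle with at most eight vertices admits a locally injective map to $\R^3$ that is affine on each face.
\end{theorem}

For embedded flat tori much more was known. Tsuboi \cite{tsuboi} realized all flat tori explicitly, and Lazarus and Tallerie \cite{lt} did so with a single triangulation. Schwartz \cite{schwartz} showed that the least number of vertices is eight. After work of Doyle and Schwartz \cite{ds} and of Lander \cite{lander}, it was proved by Doyle, Lander, Schwartz and Trettel \cite{dlst} that one eight-vertex triangulation realizes every flat torus. Theorem A is the counterpart of this last result for Klein bottles.

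We borrow our general strategy from \cite{ds,lander,dlst}: begin with a collapsed surface, inflate it slightly, and restore the angle sums by the implicit function theorem. A four-layer folding of a torus onto a square already appears as a limit in \cite{ds}. In \cite{dlst} the inflated surface is embedded, and the correction is too small to spoil this. Our inflated surface is not immersed, since three of its vertices lie on edges of their own links. It is the correction that makes it immersed, so we must determine the direction of the correction. A second difference is that one of our vertices lies on no fold, and its flatness equation has to be desingularized.

\section{Sheets}\label{sec:sheets}

\subsection{The Triangulation}

The vertices of $T$ are four \emph{corners} $A,B,C,D$, four \emph{side vertices} $S,E,N,W$ named for the points of the compass, and a \emph{middle vertex} $M$. The faces are grouped into four \emph{sheets}:
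$$\begin{array}{ll}
T_1: & ABW,\ WBD,\ DBN,\ NBE,\ NEC,\\
T_2: & ABC,\ ACD,\\
T_3: & ASW,\ SBE,\ SEW,\ WED,\ DEC,\\
T_4: & ASM,\ SBM,\ BCM,\ CNM,\ NAM,\ AND.
\end{array}$$
Each sheet is a triangulated square, as in Figure \ref{fig:sheets}. Their sides are the following edge paths.
$$\begin{array}{c|llll}
 &\text{south}&\text{east}&\text{north}&\text{west}\\ \hline
T_1& AB & BEC & CND & DWA\\
T_2& AB & BC & CD & DA\\
T_3& ASB & BEC & CD & DWA\\
T_4& ASB & BC & CND & DA
\end{array}$$
Each path occurs twice, and the sheets are glued accordingly. These paths account for $12$ edges. The $15$ edges interior to the sheets are distinct from these and from each other, so $T$ is a simplicial complex.

\begin{figure}[ht]
\centering
\newcommand{\sheet}[1]{
 \coordinate (A) at (0,0); \coordinate (B) at (4,0);
 \coordinate (C) at (4,4); \coordinate (D) at (0,4);
 \coordinate (S) at (1,0); \coordinate (E) at (4,3);
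 \coordinate (N) at (3,4); \coordinate (W) at (0,3);
 \coordinate (M) at (1,1);
 \draw[fill=gray!20] (A) rectangle (C);
 \node[below left] at (A) {$A$}; \node[below right] at (B) {$B$};
 \node[above right] at (C) {$C$}; \node[above left] at (D) {$D$};
 \node at (2.3,-0.9) {#1};}
\begin{tikzpicture}[scale=0.7]
 \begin{scope}
  \sheet{$T_1$}
  \draw (W)--(B)--(D) (B)--(N)--(E);
  \node[left] at (W) {$W$}; \node[right] at (E) {$E$}; \node[above] at (N) {$N$};
 \end{scope}
 \begin{scope}[shift={(7,0)}]
  \sheet{$T_2$}
  \draw (A)--(C);
 \end{scope}
 \begin{scope}[shift={(0,-6.3)}]
  \sheet{$T_3$}
  \draw (S)--(W)--(E)--(S) (D)--(E);
  \node[left] at (W) {$W$}; \node[right] at (E) {$E$}; \node[below] at (S) {$S$};
 \end{scope}
 \begin{scope}[shift={(7,-6.3)}]
  \sheet{$T_4$}
  \draw (A)--(N)--(M)--(A) (S)--(M)--(B) (M)--(C);
  \node[above] at (N) {$N$}; \node[below] at (S) {$S$};
  \node at (1.75,1.15) {$M$};
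 \end{scope}
\end{tikzpicture}
\caption{The four sheets, drawn in the square $[0,4]^2$. Sides with the same labels are identified.}\label{fig:sheets}
\end{figure}

\begin{lemma}\label{lem:folded}
The complex $T$ is a Klein bottle. If each sheet is given the metric of a rectangle of width $4$ and height $4\rho$, then $T$ is isometric to $K(8,8\rho)$, which has modulus $\rho$.
\end{lemma}

\begin{proof}
The sheets $T_1$ and $T_3$ are glued along their east and west sides into a cylinder of circumference $8$, and so are $T_4$ and $T_2$. Unfold the first cylinder with $T_1$ over $0\leq x\leq4$ and $T_3$ over $-4\leq x\leq0$, where $x$ is taken modulo $8$. Across the north sides we reach $T_4$ over $[0,4]$ and $T_2$ over $[-4,0]$. Across the south sides of these we reach $T_3$ over $[0,4]$ and $T_1$ over $[-4,0]$. Thus the pattern repeats under $(x,y)\mapsto(-x,y+8\rho)$.
\end{proof}

\subsection{Placing the Vertices}

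The positions of the vertices depend on eight parameters
$$p=(w,e,n,\sigma,\delta_1,\delta_2,\delta_3,s),$$
which will always be close to
$$p_0=(0,0,0,0,0,0,0,s_0),\qquad s_0=\sqrt{45}.$$
We set
\begin{equation}\label{eq:six}
\begin{array}{lll}
A=(0,0,0), & C=(4+\delta_2,\,4+\delta_3,\,0), & S=(1,-\sigma,s),\\[2pt]
B=(4,0,0), & D=(\delta_1,4,-4), & M=(1,1,3),
\end{array}
\end{equation}
and
\begin{equation}\label{eq:three}
\begin{gathered}
W=\frac{A+3D-wC}{4-w},\qquad N=\frac{3C+D-nA-nB}{4-2n},\\[2pt]
E=\frac{B+3C-eD-enA}{4-e-en}.
\end{gathered}
\end{equation}
Call the resulting polyhedral surface $\mathcal P(p)$. Whatever the other parameters are, $W$ lies on the edge $DA$ when $w=0$, $E$ lies on $BC$ when $e=0$, and $N$ lies on $CD$ when $n=0$. At $p_0$ we have
$$W=(0,3,-3),\qquad E=(4,3,0),\qquad N=(3,4,-1).$$

For $p=p_0$, projection to the $xy$-plane embeds each sheet exactly as drawn in Figure \ref{fig:sheets}. Being an embedding is an open condition on the vertices, so the projection still embeds each sheet for $p$ near $p_0$.

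For $\rho,\lambda>0$, let $\mathcal P(p,\rho,\lambda)$ be the image of $\mathcal P(p)$ under the linear map
$$(x,y,z)\mapsto(x,\ \rho y,\ \sqrt\lambda\,z).$$
Its lengths and angles are those of $\mathcal P(p)$ measured with the quadratic form
\begin{equation}\label{eq:form}
dx^2+\rho^2dy^2+\lambda\,dz^2.
\end{equation}
No face is vertical, so \eqref{eq:form} is positive definite on each face for all $\lambda$ near $0$, including $\lambda\leq0$. Hence the angle sum $\theta_V(p,\rho,\lambda)$ at each vertex $V$ is real analytic near $(p_0,\rho_0,0)$, for any $\rho_0>0$. At $(p_0,\rho,0)$ the metric is the flat one of Lemma \ref{lem:folded}.

\section{Flat Vertices}\label{sec:flat}

In this section it is convenient to regard the $xy$-plane as carrying the metric $dx^2+\rho^2dy^2$. When $\lambda=0$, all angles are then angles of the projected triangles.

\subsection{The Middle Vertex}

The vertex $M$ is interior to the sheet $T_4$, so $\theta_M(p,\rho,0)=2\pi$ for every $p$ near $p_0$. Consequently
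$$\Theta(p,\rho,\lambda)=\frac{\theta_M(p,\rho,\lambda)-2\pi}{\lambda}$$
extends analytically across $\lambda=0$. The next lemma explains the choice of $s_0$.

\begin{lemma}\label{lem:middle}
For $p=(0,\ldots,0,s)$ we have $\Theta(p,\rho,0)=\dfrac{2(s^2-45)}{3\rho}$.
\end{lemma}

\begin{proof}
Use the orthonormal coordinates $(x,\rho y)$, and write $u\times v$ for the determinant of two plane vectors. Each face at $M$ lies in the graph of an affine function. If its gradient is $g$, then \eqref{eq:form} gives a horizontal displacement $v$ within that face the squared length $|v|^2+\lambda(g\cdot v)^2$. This is the Euclidean metric pulled back by a linear map
$$v\mapsto v+\tfrac\lambda2(g\cdot v)g+O(\lambda^2),$$
which turns a unit vector $u$ through the angle $\frac\lambda2(g\cdot u)(u\times g)+O(\lambda^2)$.

Let $g_1,\ldots,g_5$ be the gradients of the faces at $M$ in counterclockwise order, with indices modulo $5$. Let $u$ be the unit direction of the edge between faces $i$ and $i+1$, so that $g_i\cdot u=g_{i+1}\cdot u$. To first order, this edge changes the angle sum by
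$$\tfrac\lambda2(g_i\cdot u)(u\times g_i-u\times g_{i+1})=-\tfrac\lambda2\,g_i\times g_{i+1}.$$
Therefore $\Theta(p,\rho,0)=-\frac12\sum_i g_i\times g_{i+1}$.

In the coordinates $(x,y)$, the faces $ASM$, $SBM$, $BCM$, $CNM$, $NAM$ have gradients
$$(s,3-s),\quad(-\tfrac s3,3-s),\quad(-1,0),\quad(1,-2),\quad(13,-10).$$
The determinants of consecutive pairs add up to
$$(4s-\tfrac43s^2)+(3-s)+2+16+(39-3s)=60-\tfrac43s^2.$$
Passing to the coordinates $(x,\rho y)$ divides each determinant by $\rho$.
\end{proof}

\subsection{Solving the Flatness Equations}

\begin{theorem}\label{thm:flat}
Let $\rho_0>0$. There is an analytic map $(\rho,\lambda)\mapsto p(\rho,\lambda)$, defined near $(\rho_0,0)$, such that $p(\rho,0)=p_0$ and
$$\theta_V(p(\rho,\lambda),\rho,\lambda)=2\pi\quad\text{for all nine vertices }V.$$
\end{theorem}

\begin{proof}
Consider the eight equations
\begin{equation}\label{eq:system}
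\theta_W=\theta_E=\theta_N=\theta_S=\theta_A=\theta_B=\theta_C=2\pi,\qquad\Theta=0.
\end{equation}
They hold at $(p_0,\rho,0)$ for every $\rho$, by Lemmas \ref{lem:folded} and \ref{lem:middle}. We compute their Jacobian with respect to $p$ at this point. For this we may set $\lambda=0$, and then the first seven functions do not depend on $s$.

The vertex $W$ belongs to two sheets, and each contributes the interior angle of its projected boundary polygon between $WD$ and $WA$. If $w=0$ this angle is $\pi$, regardless of the other parameters. So $w$ is the only parameter with respect to which $\theta_W$ can have a nonzero derivative. The same holds for $\theta_E,\theta_N,\theta_S$ and the parameters $e,n,\sigma$.

To first order, $W,E,N,S$ move out of the rectangle by the distances $w$, $e$, $2\rho n$, $\rho\sigma$. A point that divides a side into lengths $l$ and $l'$, and is moved outward by $t$, acquires the interior angle $\pi-t(1/l+1/l')+O(t^2)$. Here $\{l,l'\}=\{\rho,3\rho\}$ for $W$ and $E$, and $\{l,l'\}=\{1,3\}$ for $N$ and $S$. Hence
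\begin{equation}\label{eq:sides}
\frac{\partial\theta_W}{\partial w}=\frac{\partial\theta_E}{\partial e}=-\frac8{3\rho},\qquad
\frac{\partial\theta_N}{\partial n}=-\frac{16\rho}3,\qquad
\frac{\partial\theta_S}{\partial\sigma}=-\frac{8\rho}3.
\end{equation}

When $w=e=n=\sigma=0$, all four sheets project onto the same quadrilateral $ABCD$, and the angle sum at a corner is four times the angle of this quadrilateral. The angle at $A$ depends only on $\delta_1$. The angle at $B$ is a right angle whenever $\delta_2=0$. Differentiating the three angles gives
$$\frac{\partial\theta_A}{\partial\delta_1}=-\frac1\rho,\qquad
\frac{\partial\theta_B}{\partial\delta_2}=\frac1\rho,\qquad
\frac{\partial\theta_C}{\partial\delta_3}=-\rho.$$
Finally, $\partial\Theta/\partial s=4s_0/(3\rho)$ by Lemma \ref{lem:middle}.

With the equations ordered as in \eqref{eq:system} and the parameters ordered as in $p$, the Jacobian is thus lower triangular with nonzero diagonal. The implicit function theorem gives an analytic solution $p(\rho,\lambda)$, and its local uniqueness gives $p(\rho,0)=p_0$. The equation $\Theta=0$ implies $\theta_M=2\pi$. The angles of the $18$ triangles add up to $18\pi$, so $\theta_D=2\pi$ as well.
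\end{proof}

\subsection{The Direction of the Correction}

\begin{lemma}\label{lem:outward}
If $(\rho,\lambda)$ is close enough to $(\rho_0,0)$ and $\lambda>0$, then the coordinates $w,e,n$ of $p(\rho,\lambda)$ are positive.
\end{lemma}

\begin{proof}
Suppose first that $p$ is any parameter vector near $p_0$ with $w=0$, and that $\lambda>0$. Then $W$ lies in the interior of the segment $DA$ in $\mathcal P(p,\rho,\lambda)$. The faces at $W$ cut out a closed polygon of length $\theta_W$ on the unit sphere of directions at $W$. This polygon consists of two paths, one from each sheet, between the antipodal directions of $D$ and $A$. Each path has length at least $\pi$, with equality only if it is half of a great circle.

The path from $T_3$ passes through the directions of $D,E,S,A$. These four points are not coplanar at $p_0$, and so they are not coplanar nearby. Hence
$$\theta_W>2\pi\quad\text{when } w=0 \text{ and }\lambda>0.$$
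By \eqref{eq:sides}, $\theta_W$ is strictly decreasing in $w$ throughout a small box around $(p_0,\rho_0,0)$. Any point of this box with $\lambda>0$ and $\theta_W=2\pi$ must therefore have $w>0$.

The same argument applies to $E$ and $N$. For $E$, the path from $T_3$ passes through the directions of $C,D,W,S,B$, and $S$ is not in the plane $BCD$. For $N$, the path from $T_4$ passes through the directions of $C,M,A,D$, and $M$ is not in the plane $ACD$. (All three statements about coplanarity can be read off from \eqref{eq:bary} below.)
\end{proof}

\section{Immersed Vertices}\label{sec:immersed}

Lemma \ref{lem:outward} says nothing about the relative sizes of $w,e,n$. The term $enA$ in \eqref{eq:three} is there to make these sizes irrelevant.

\begin{theorem}\label{thm:immersed}
If $p$ is close enough to $p_0$ and $w,e,n>0$, then $\mathcal P(p)$ is immersed.
\end{theorem}

We work in barycentric coordinates $(a,b,c,d)$ with respect to the tetrahedron $ABCD$. A linear form in these coordinates is an affine function on $\R^3$. Only its signs will matter, so we may rescale the coordinate vector of each vertex by a positive number. At $p_0$, the point $(x,y,z)$ has coordinates
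$$\tfrac14\,(4-x+z,\ x-y-z,\ y+z,\ -z).$$
So we represent $A,B,C,D$ by the standard basis vectors and the other vertices by
\begin{equation}\label{eq:bary}
\begin{array}{ll}
W=(1,\,0,\,-w,\,3), & S\to(3+s_0,\ 1-s_0,\ s_0,\ -s_0),\\[2pt]
E=(-en,\,1,\,3,\,-e),\qquad & M\to(6,\,-3,\,4,\,-3),\\[2pt]
N=(-n,\,-n,\,3,\,1).
\end{array}
\end{equation}
The left column is exact, and the arrows denote limits as $p\to p_0$. Note that $6<s_0<7$.

We first show that seven of the faces are faces of the convex hull.

\begin{lemma}\label{lem:hull}
Suppose $p$ is close enough to $p_0$ and $w,e,n>0$. If $F$ is a face of $T_1$, or is $ASW$ or $SBE$, then the six vertices not in $F$ lie strictly on one side of the plane of $F$.
\end{lemma}

\begin{proof}
The table lists a form $f$ vanishing at the three vertices of each face. The last column gives the exact value of $f$ at every other vertex where that value tends to zero as $p\to p_0$.
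$$\begin{array}{l|l|l}
F & f & \text{small values}\\ \hline
ABW & 3c+wd & f(D)=w\\[2pt]
WBD & c+wa & f(A)=w\\[2pt]
DBN & 3a+nc & f(C)=n,\ \ f(E)=3n(1-e)\\[2pt]
NBE & 3(1+e)a+2enc+3n(1-e)d & f(C)=2en,\ \ f(D)=3n(1-e)\\[2pt]
NEC & (1-en)a+2enb+n(1+en)d & f(B)=2en,\ \ f(D)=n(1+en)\\[2pt]
ASW & \beta b+3c+wd & f(D)=w\\[2pt]
SBE & 3a+e(n+\gamma)c+3\gamma d & f(C)=e(n+\gamma)
\end{array}$$
The numbers $\beta$ and $\gamma$ are determined by the condition $f(S)=0$ in their rows. They converge to
$$\beta_0=\frac{3s_0}{s_0-1}\in(3,4)\qquad\text{and}\qquad\gamma_0=\frac{s_0+3}{s_0}\in(1,2).$$
All the small values are therefore positive. It remains to see that the other values have positive limits.

In the first two rows, $f$ tends to a positive multiple of $c$, which has a positive limit at each of $C,E,N,S,M$. In the next three rows, $f$ tends to a positive multiple of $a$, which has a positive limit at each of $A,W,S,M$. For $ASW$, the values at $B,C,E,N,M$ tend to
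$$\beta_0,\quad 3,\quad \beta_0+9,\quad 9,\quad 12-3\beta_0.$$
For $SBE$, the values at $A,D,W,N,M$ tend to
$$3,\quad 3\gamma_0,\quad 3+9\gamma_0,\quad 3\gamma_0,\quad 18-9\gamma_0.$$
All of these are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:immersed}]
We must show that any two faces with a common vertex meet properly. By Lemmas \ref{lem:hull} and \ref{lem:separate}, this holds if one of them is in $T_1$ or is $ASW$ or $SBE$. It also holds for two faces of the same sheet, because the projection embeds that sheet.

What is left are the pairs with one face in $T_2$ and one in $T_4$, and the pairs in which one of $DEC$, $WED$, $SEW$ shares a vertex with a face of $T_2\cup T_4$. We apply Lemma \ref{lem:separate} in each case.

\medskip\noindent\emph{The sheets $T_2$ and $T_4$.}
On $T_2$ we have $b\geq0$ and $d\geq 0$. Since $d<0$ at $S$ and $M$, we have $d\leq 0$ on $ASM$, $SBM$, $BCM$. Since $b<0$ at $N$ and $M$, we have $b\leq0$ on $CNM$, $NAM$, $AND$. For each pair of faces, the separating coordinate vanishes only at vertices among $A,B,C,D$, which are affinely independent.

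\medskip\noindent\emph{The face $DEC$.}
The faces to consider are $ABC$, $ACD$, $BCM$, $CNM$, $AND$. Since $a(E)<0<a(M)$, the coordinate $a$ separates $DEC$ from the first three. Since $b(E)>0$ while $b(N),b(M)<0$, the coordinate $b$ separates it from the last two. Again the separating coordinate vanishes only at corners.

\medskip\noindent\emph{The face $WED$.}
The faces to consider are $ACD$ and $AND$. The form
$$f=wa-(3-wen)b+c$$
vanishes at $W,E,D$. It is positive at $A,C,N$, because $f(A)=w$, $f(C)=1$ and $f(N)\to3$.

\medskip\noindent\emph{The face $SEW$.}
The faces to consider are $ASM$ and $SBM$. At $p_0$, the plane of $SEW$ is the zero set of
$$f=(4s_0-3)(3a-d)+(4s_0+9)(3b-c).$$
This form is positive at $A$ and $B$, and $f(M)=32s_0-180>0$. So $A,B,M$ lie strictly on one side of the plane of $SEW$ at $p_0$, and hence for all $p$ near $p_0$.
\end{proof}

\section{Global Construction}\label{sec:global}

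We now combine flatness and immersion, and use the remaining parameter $\rho$ to reach a prescribed modulus.

\begin{proof}[Proof of Theorem A]
Let $K$ be a flat Klein bottle, and let $\rho_0$ be its modulus. Take $p(\rho,\lambda)$ from Theorem \ref{thm:flat}. Choose $\eta>0$ so small that for
$$|\rho-\rho_0|\leq\eta\qquad\text{and}\qquad 0<\lambda\leq\eta,$$
Lemma \ref{lem:outward} applies and $p(\rho,\lambda)$ is as close to $p_0$ as Theorem \ref{thm:immersed} requires. For such $\rho$ and $\lambda$, put
$$\mathcal K_{\rho,\lambda}=\mathcal P(p(\rho,\lambda),\rho,\lambda).$$
This surface has combinatorial structure $T$, so it is a Klein bottle by Lemma \ref{lem:folded}. It is flat by Theorem \ref{thm:flat}. By Lemma \ref{lem:outward} and Theorem \ref{thm:immersed}, it is the image of an immersed surface under an invertible linear map, so it is immersed.

Let $m(\rho,\lambda)$ be the modulus of its flat metric. The edge lengths are continuous up to $\lambda=0$, where the metric is that of Lemma \ref{lem:folded}. Thus $m$ is continuous for $0\leq\lambda\leq\eta$, with $m(\rho,0)=\rho$. For small enough $\lambda>0$ it follows that
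$$m(\rho_0-\eta,\lambda)<\rho_0<m(\rho_0+\eta,\lambda).$$
By the intermediate value theorem, $m(\rho,\lambda)=\rho_0$ for some $\rho$ in between. A dilation of this $\mathcal K_{\rho,\lambda}$ is isometric to $K$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Theorem A gives an isometric immersion with nine vertices. For the lower bound, take any immersed polyhedral Klein bottle and cut its faces into triangles along diagonals. If two of the original faces have two vertices in common, then by convexity both images contain the segment between them, so that segment is a common edge. Hence no diagonal repeats an edge or another diagonal. We obtain an immersed simplicial triangulation with the same vertices, and Theorem \ref{thm:cervone} shows that there are at least nine of them.
\end{proof}

\end{document}
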